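\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Scal}{\operatorname{Scal}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Optimal fractional Sobolev inequalities]{Optimal fractional Sobolev inequalities\\ under Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the fractional form of Aubin's conjecture on best constants. On a complete manifold with bounded Ricci curvature and positive injectivity radius, the Sobolev inequality for $W^{s,p}$ holds with exactly the Euclidean constant, for all $0<s\leq1$ and $1\leq p<n/s$. For $s<1$ we also determine when it holds with $p$-th powers on all such manifolds. A second theorem, of Riesz rearrangement type, gives the Euclidean constant for potentials of every order $0<s<n$. Both come from one comparison between the heat kernel and its flat model, tested on pairs of sets.
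\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In Euclidean space the fractional Sobolev inequality has two explicit forms. Let $n\geq2$, $sp<n$ and $q=np/(n-sp)$. For $0<s<1$ and $p\geq1$ one has
\[
\|u\|_q\leq K[u]_{s,p},\qquad [u]_{s,p}^p=\int_{\R^n}\int_{\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy,
\]
and the classical inequality is included if we set $[u]_{1,p}=\|\nabla u\|_p$. For $0<s<n$ and $p>1$ one has
\[
\|(-\Delta)^{-s/2}f\|_q\leq S\|f\|_p .
\]
Throughout, $K=K(n,s,p)$ and $S=S(n,s,p)$ are the best constants. On a closed manifold a partition of unity gives similar inequalities, with a lower order term and with $K+\epsilon$ in place of $K$. The best constant problem asks whether $\epsilon$ can be zero, that is, whether
\begin{equation}\label{opt}
\|u\|_q^\theta\leq K^\theta[u]_{s,p}^\theta+B\|u\|_p^\theta
\end{equation}
holds for some $B$, and for which $\theta$. The inequality gets stronger as $\theta$ grows.

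For $s=1$ this is Aubin's conjecture \cite{Au}. On closed manifolds it was proved by Hebey and Vaugon \cite{HV2} for $p=2$, and by Druet \cite{D1} and Aubin and Li \cite{AuL} for $p>1$ with $\theta=\min\{p,2\}$. The noncompact theorem of Hebey and Vaugon \cite{HV1} requires bounds on the full curvature tensor and on its covariant derivative. Higher integer orders with $p=2$, on closed manifolds, are due to Hebey \cite{He2}, Carletti \cite{Ca} and Zeitler \cite{Z}. For $0<s<1$ and $p=2$ the closed case can be extracted from the trace inequalities of Li and Zhu \cite{LZ} and Jin and Xiong \cite{JX}, with a restriction on the dimension when $s>1/2$. For other fractional exponents, the results we know of retain the $\epsilon$: see Rey and Saintier \cite{RS} and Tan, Yan and Yang \cite{TYY}, and \cite{TY} for a version with symmetries. An inequality with $\epsilon$ for $\|\Delta u\|_p$ is in \cite{BM}.

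Our starting point is an idea of Alonso-Or\'an, C\'ordoba and Mart\'inez \cite{ACM}. They write the fractional Laplace--Beltrami operator as a time integral of the heat kernel $G(x,y,t)$ and compare it with the flat kernel, assuming lower bounds for the Ricci curvature and the injectivity radius. Their comparison is pointwise, and they use it to obtain the embedding with an unspecified constant. We compare integrals over pairs of sets instead, with an error of second order in the size of the sets. We keep their two hypotheses and add a third. From now on $(M,g)$ is a smooth, connected, complete manifold without boundary, of dimension $n\geq2$, with
\begin{equation}\label{H}
\operatorname{Ric}\geq-\Lambda,\qquad \operatorname{inj}\geq\Lambda^{-1},\qquad \Scal\leq\Lambda
\end{equation}
for some $\Lambda>0$. Equivalently, the Ricci curvature is bounded and the injectivity radius is positive. Every closed manifold qualifies. For $0<s<1$ we use the intrinsic seminorm (cf. \cite{CFS,TYY})
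\[
[u]_{s,p}^p=\int_M\int_M|u(x)-u(y)|^p\,k(x,y),\qquad k(x,y)=c_{n,sp}\int_0^\infty G(x,y,t)\frac{dt}{t^{1+sp/2}},
\]
normalized so that $k=|x-y|^{-n-sp}$ on $\R^n$. For $p=2$ this is a multiple of $\|(-\Delta_g)^{s/2}u\|_2^2$.

\begin{theorem}\label{aubin}
Assume \eqref{H}, and let $0<s\leq1$, $1\leq p<n/s$ and $\theta=\min\{p,2/s\}$. There is $B=B(n,\Lambda,s,p)$ such that \eqref{opt} holds for all $u\in C_c^\infty(M)$. If $n<sp+2(p-1)$, the same is true with $\theta=p$.
\end{theorem}

To our knowledge this is new on noncompact manifolds even for $s=1$, $p=2$. In that case, when $n\geq4$, it is known that \eqref{opt} with $\theta=2$ forces $B\geq\frac{n-2}{4(n-1)}K^2\sup\Scal$ (see \cite{He}). So under the first two conditions in \eqref{H}, the classical optimal inequality holds if and only if the third holds for some $\Lambda$. The exponents cannot be improved either.

\begin{theorem}\label{sphere}
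Let $M$ be the unit sphere, $0<s<1$ and $2<sp<n$. If $n\geq sp+2(p-1)$, then \eqref{opt} with $\theta=p$ fails for every $B$. If $n>sp^2$, it fails for every $\theta>2/s$ and every $B$.
\end{theorem}

Thus, for $0<s<1$, the inequality with $p$-th powers holds on all closed $n$-manifolds exactly when $sp\leq2$ or $n<sp+2(p-1)$.

\subsection{The rearrangement inequality}

Let $\B_r\subset\R^n$ be the ball of radius $r$ centered at the origin, and $\omega=|\B_1|$. We say that a set $A\subset M$ has \emph{radius} $r$ if $|A|=\omega r^n$. For $f\geq0$ on $M$, we denote by $f^*$ the radial nonincreasing function on $\R^n$ with the same distribution function. For potentials we obtain a statement in which $p$ does not appear.

\begin{theorem}\label{riesz}
Assume \eqref{H} and let $0<s<n$. There is $m=m(n,\Lambda,s)>0$ such that, for all $f,h\geq0$ whose superlevel sets have finite measure,
\[
\int_M h\,(m-\Delta_g)^{-s/2}f\leq\int_{\R^n}h^*\,(-\Delta)^{-s/2}f^* .
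\]
\end{theorem}

\begin{corollary}\label{cor}
Let $1<p<n/s$. There is $B=B(n,\Lambda,s,p)$ such that for $u\in C_c^\infty(M)$
\[
\|u\|_q\leq S\|(m-\Delta_g)^{s/2}u\|_p\leq S\|(-\Delta_g)^{s/2}u\|_p+B\|(m-\Delta_g)^{s/2-1}u\|_p .
\]
If $s\leq2$, the last norm may be replaced by $\|u\|_p$. If $p=2$, then also
\[
\|u\|_q^2\leq S^2\|(-\Delta_g)^{s/2}u\|_2^2+B\|(m-\Delta_g)^{(s-1)/2}u\|_2^2 .
\]
\end{corollary}

The last inequality extends the theorems of \cite{HV2,He2,Ca,Z} to every real order $0<s<n/2$. Theorems \ref{aubin} and \ref{riesz} rest on the following estimates, where
\[
E_a(r,t)=\int_{\B_r}e^{t\Delta}1_{\B_a}
\]
refers to the Euclidean heat flow.

\begin{lemma}\label{heat}
There are $r_1,C>0$, depending on $n$ and $\Lambda$, with $Cr_1^2\leq\frac12$, such that for sets $A,A'\subset M$ of radii $a\leq r\leq r_1$ and all $t>0$
\begin{align}
\int_A\int_{A'}G(x,y,t)&\leq(1+Cr^2)e^{Ct}E_a(r,t),\label{h1}\\
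\int_A\int_{A'}G(x,y,t)&\leq E_a\big(r,(1-Cr^2)t\big)+Cr^2|A|\min\{1,(t/r^2)^n\}.\label{h2}
\end{align}
\end{lemma}

We first deduce Theorem \ref{riesz} from the lemma, since this is short. Next we prove an isoperimetric inequality for small volumes, and from it the lemma. The proofs of Theorems \ref{aubin} and \ref{sphere} close the paper. The plan of deriving optimal constants from isoperimetry goes back to \cite{Au}. Constants $c,C>0$ depend only on $n,\Lambda,s,p$ and may change from line to line.

\section{\textbf{Proof of Theorem \ref{riesz}: the potential case}}

By the layer cake formula and symmetry we may take $f=1_A$ and $h=1_{A'}$, with radii $a\leq r$. Let $H(t)=\int_A\int_{A'}G(x,y,t)$. Writing both potentials as time integrals, we must show that
\[
\int_0^\infty e^{-mt}H(t)\,t^{s/2-1}dt\leq\mathcal I:=\int_0^\infty E_a(r,t)\,t^{s/2-1}dt .
\]
We have $E_a(r,t)\leq C|A|\min\{1,(r^2/t)^{n/2}\}$, and $E_a(r,t)\geq c|A|$ for $t\leq r^2$. As $s<n$, it follows that $\mathcal I\asymp|A|r^s$ and that
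\[
\int_0^\infty(1-e^{-mt/2})E_a(r,t)\,t^{s/2-1}dt\geq c\min\{1,mr^2\}\,\mathcal I .
\]
If $r\leq r_1$ and $m\geq2C$, then \eqref{h1} bounds the integral to be estimated by
\[
(1+Cr^2)\big(1-c\min\{1,mr^2\}\big)\,\mathcal I .
\]
Fix $r_2\leq r_1$ with $Cr_2^2\leq c$. For $r\leq r_2$ and $m\geq C/c$ this is at most $\mathcal I$. For $r\geq r_2$ we use only $H\leq|A|$. It gives the bound $\Gamma(s/2)m^{-s/2}|A|$, which is below $\mathcal I$ once $m$ is large. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The first inequality follows by duality, since rearrangement preserves $L^p$ norms. The operator $T=m(m-\Delta_g)^{-1}$ is a contraction on $L^p$, and $(1-x)^{s/2}=1+\sum_{j\geq1}c_jx^j$ with $\sum|c_j|<\infty$. Hence
\[
(-\Delta_g)^{s/2}u-(m-\Delta_g)^{s/2}u=m\sum_{j\geq1}c_jT^{j-1}(m-\Delta_g)^{s/2-1}u,
\]
which gives the second inequality. For $s\leq2$ the operator $(m-\Delta_g)^{s/2-1}$ is bounded on $L^p$. For $p=2$ use the spectral theorem and $(m+\lambda)^s\leq\lambda^s+\max\{1,s\}\,m(m+\lambda)^{s-1}$.
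\end{proof}

\section{\textbf{The isoperimetric inequality for small volumes}}

Let $P$ denote perimeter, and let $I(v)=n\omega^{1/n}v^{1-1/n}$ be the Euclidean isoperimetric profile.

\begin{proposition}\label{iso}
There are $r_0,C_0>0$, depending on $n$ and $\Lambda$, such that every set $A\subset M$ of radius $r\leq r_0$ satisfies $P(A)\geq(1-C_0r^2)I(|A|)$.
\end{proposition}

On closed manifolds this is due to Druet \cite{D2}; see also \cite{MJ}, and \cite{NO} for noncompact manifolds with stronger bounds on the geometry. To reach \eqref{H} we use two known results.

The first is Anderson's theorem \cite{An}. If the Ricci curvature is bounded and the injectivity radius is bounded below, every point is the center of a harmonic chart of uniform size in which $g_{ij}(0)=\delta_{ij}$ and $|\partial g_{ij}|\leq C$.

The second is the inequality of Fusco and Julin \cite{FJ}. Let $A\subset\R^n$ have volume $\omega$ and perimeter $n\omega+D$, and write $\hat y=y/|y|$. Then, after a translation,
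\begin{equation}\label{FJ}
|A\triangle\B_1|^2+\int_{\partial^*A}|\nu-\hat y|^2\leq CD .
\end{equation}

\begin{proof}[Proof of Proposition \ref{iso}]
\emph{Step 1: concentration.} Let $L$ be large and $Lr$ small. Take a partition of unity $\chi_j$ subordinate to geodesic balls $B(x_j,Lr)$, with $\sum|\nabla\chi_j|\leq C/(Lr)$. Put $v_*=\sup_j|A\cap B(x_j,Lr)|$. The Euclidean Sobolev inequality in each chart, followed by H\"older's inequality, gives
\begin{align*}
P(A)+\frac{C|A|}{Lr}&\geq(1-CLr)\,n\omega^{1/n}\sum_j\|\chi_j1_A\|_{n/(n-1)}\\
&\geq(1-CLr)\,I(|A|)\Big(\frac{|A|}{v_*}\Big)^{1/n}.
\end{align*}
Recall that $I(|A|)=n|A|/r$. Given a small $\epsilon$, we can therefore fix $L$, and then $r_0$, so that two things hold for all sets of radius at most $r_0$. First, $P(A)\geq I(|A|)/2$. Second, if $P(A)\leq I(|A|)$, which we may assume, then $|A\setminus B(x,Lr)|\leq\epsilon|A|$ for some $x$.

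\emph{Step 2: truncation.} This step is a standard device of geometric measure theory. Let $e(t)=|A\setminus B(x,t)|$. Suppose that $-e'>I(e)/8$ almost everywhere in $(Lr,Lr+r)$. Then $e>0$ and $(e^{1/n})'\leq-\omega^{1/n}/8$ there, which is impossible if $\epsilon<8^{-n}$. So we may pick $t$ in that interval with $-e'(t)\leq I(e(t))/8$ and such that $A_1=A\cap B(x,t)$ satisfies
\[
P(A)=P(A_1)+P(A\setminus A_1)+2e'(t)\geq P(A_1)+\tfrac14I(e(t)).
\]
For small $\epsilon$ we also have
\[
I(|A|)-I(|A_1|)\leq Ce(t)/r\leq C\epsilon^{1/n}I(e(t))\leq\tfrac14I(e(t)).
\]
Hence $P(A_1)-I(|A_1|)\leq P(A)-I(|A|)\leq0$, and it suffices to prove that $P(A_1)\geq I(|A_1|)-Cr^{n+1}$.

\emph{Step 3: perturbation.} Dilate the chart at $x$, and scale the metric accordingly, so that $A_1$ has Euclidean volume $\omega$. On any fixed bounded region the metric is now $g=\delta+h$, with
\[
|h|+|\partial h|\leq Cr,\qquad \Scal\leq Cr^2 .
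\]
The Euclidean deficit $D$ of $A_1$ is $O(r)$. Translate so that \eqref{FJ} holds. Then $\B_1$ meets $A_1$, so both stay in a bounded region. The divergence theorem gives
\[
\frac12\int_{\partial^*A_1}|\nu-\hat y|^2=D+(n-1)\Big(\int_{\B_1\setminus A_1}\frac{dy}{|y|}-\int_{A_1\setminus\B_1}\frac{dy}{|y|}\Big).
\]
Together with \eqref{FJ}, this shows that $\int_{A_1\triangle\B_1}|y|^{-1}\leq C\sqrt D$.

Put $\Theta(y,\nu)=\frac12(\tr h-h(\nu,\nu))$. The perimeter and volume for the metric $g$ are
\[
P_g(A_1)=n\omega+D+\int_{\partial^*A_1}\Theta(y,\nu)+O(r^2),\qquad |A_1|_g=\omega+\frac12\int_{A_1}\tr h+O(r^2).
\]
The field $Z=\Theta(y,\hat y)\hat y$ satisfies $|\operatorname{div}Z|\leq Cr/|y|$ and $|\Theta(y,\nu)-Z\cdot\nu|\leq Cr|\nu-\hat y|$. So in both integrals we can replace $A_1$ by $\B_1$, at a cost $O(r\sqrt D)$. Integration by parts, with $\phi=(1-|y|^2)/2$, gives
\[
\int_{\partial\B_1}\Theta(y,y)-\frac{n-1}2\int_{\B_1}\tr h=-\frac12\int_{\B_1}\phi\,(\partial_i\partial_jh_{ij}-\Delta\tr h).
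\]
Now $\Scal=g^{ik}g^{jl}(\partial_k\partial_lh_{ij}-\partial_i\partial_kh_{jl})+O(|\partial h|^2)$. The function $\phi$ vanishes on $\partial\B_1$, so one more integration by parts shows that the right side equals $-\frac12\int_{\B_1}\phi\Scal+O(r^2)$. This is at least $-Cr^2$. Therefore
\[
P_g(A_1)-(n-1)|A_1|_g\geq\omega+D-Cr\sqrt D-Cr^2\geq\omega-Cr^2 .
\]
By concavity $I(v)\leq\omega+(n-1)v$. Thus $P_g(A_1)\geq I(|A_1|_g)-Cr^2$, and we conclude by scaling back.
\end{proof}

\section{\textbf{Proof of Lemma \ref{heat}: the heat kernel}}

We use the mass comparison method of Bandle \cite{Ba}, which was adapted to manifolds by B\'erard, Besson and Gallot (see \cite{Be}). Under \eqref{H} we have $\int_MG(x,y,t)\,dy=1$, and the Gaussian upper bound of Li and Yau \cite{LY} holds. By monotone convergence we may assume that $A$ is bounded, and also that $|A|>0$. Then $u=e^{t\Delta_g}1_A$ is positive, smooth and vanishes at infinity for $t>0$. Let
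\[
F(v,t)=\sup\Big\{\int_Mu(\cdot,t)\varphi:\ 0\leq\varphi\leq1,\ \int_M\varphi\leq v\Big\}.
\]
The function $F$ is continuous, nonincreasing in $t$ and at most $|A|$. Also $F(0,t)=0$ and $F(v,0)=\min\{v,|A|\}$. We must bound $F(\omega r^n,t)$.

\begin{lemma}\label{comp}
Let $0<V<|M|$. Let $J>0$ be continuous on $(0,V)$, and suppose that $P(A')\geq J(|A'|)$ whenever $0<|A'|<V$. Let $\psi$ be continuous on $[0,V]\times[0,T]$ and smooth on $(0,V)\times(0,T]$, with $\psi_t\geq J^2\psi_{vv}$. If $F\leq\psi$ for $t=0$, for $v=0$ and for $v=V$, then $F\leq\psi$ everywhere.
\end{lemma}

\begin{proof}
Otherwise, for some $\epsilon>0$, the function $F-\psi-\epsilon t$ has a positive maximum at a point $(v_0,t_0)$ with $0<v_0<V$ and $t_0>0$. Fix the time $t_0$. Let $\mu(\ell)=|\{u>\ell\}|$, and let $u^\#=F_v$ be its generalized inverse, which is continuous because $M$ is connected. Put $\ell_0=u^\#(v_0)$ and
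\[
Q(\ell)=-\int_{\{u>\ell\}}\Delta_gu .
\]
Since $\Delta_gu=0$ almost everywhere on each level set, $Q$ is continuous for $\ell>0$. Choose $A'$ of volume $v_0$ between $\{u>\ell_0\}$ and $\{u\geq\ell_0\}$. Then $\int_{A'}u(\cdot,t)\leq F(v_0,t)$, with equality at $t_0$. Hence
\[
\psi_t(v_0,t_0)+\epsilon\leq\int_{A'}u_t=-Q(\ell_0).
\]
At regular values, $Q(\ell)=\int_{\{u=\ell\}}|\nabla u|$. The coarea formula and the Cauchy--Schwarz inequality give $J(\mu(\ell))^2\leq-\mu'(\ell)Q(\ell)$ for almost every $\ell\in(\ell_0,\max u)$. Integrating from $\ell_0$ to $u^\#(v)$, we get
\[
u^\#(v)-\ell_0\leq\Big(\frac{Q(\ell_0)}{J(v_0)^2}+o(1)\Big)(v_0-v)\qquad\text{as }v\uparrow v_0 .
\]
As $F-\psi$ has a maximum in $v$ at $v_0$, this forces $J^2\psi_{vv}\geq-Q(\ell_0)$ there. So $\psi_t+\epsilon\leq J^2\psi_{vv}$ at $(v_0,t_0)$, a contradiction.
\end{proof}

Write $E=E_a$. The Euclidean solution $e^{t\Delta}1_{\B_a}$ is radially nonincreasing, so
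\[
E_t=\LL E\leq0,\quad\text{where }\LL=\partial_r^2-\frac{n-1}r\partial_r,
\]
and $E(\lambda r,t)\leq\lambda^nE(r,t)$ for $\lambda\geq1$. In the variable $v=\omega r^n$ we have $\LL=I(v)^2\partial_v^2$.

\emph{The first barrier} comes from Gaussian space. For $\kappa$ large let
\[
v(\rho)=\int_{\B_\rho}e^{-\kappa|x|^2/2}dx,\qquad V=v(\infty),\qquad J(v(\rho))=v'(\rho).
\]
If $v(\rho)=\omega r^n$, then $\rho e^{-\kappa\rho^2/2n}\leq r\leq\rho$, and hence $J(\omega r^n)\leq e^{-\kappa r^2/2n}I(\omega r^n)$. In this range $\kappa r^2$ is bounded by a dimensional constant. By Proposition \ref{iso}, we can therefore fix $\kappa=\kappa(n,\Lambda)$ so that $V$ and $J$ are admissible in Lemma \ref{comp}.

In the variable $\rho$ we have $J^2\partial_v^2=\LL+\kappa\rho\partial_\rho$. The function $\psi=E(e^{\kappa t}\rho,t)$ satisfies
\[
\psi_t-\kappa\rho\psi_\rho-\LL\psi=(1-e^{2\kappa t})(\LL E)(e^{\kappa t}\rho,t)\geq0 .
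\]
It dominates $F$ at $t=0$, and it tends to $|A|$ as $\rho\to\infty$, uniformly for bounded $t$. For small $r$ we have $\rho\leq(1+Cr^2)r$, so
\begin{equation}\label{OU}
F(\omega r^n,t)\leq E\big(e^{\kappa t}(1+Cr^2)r,\,t\big).
\end{equation}
This implies \eqref{h1}.

\emph{The second barrier} is a change of time. Let $a\leq r$ with $r$ small. We claim that
\begin{equation}\label{edge}
F(\omega(2r)^n,t)\leq E(2r,t)+e(t),\qquad e(t)=Cr^2|A|\min\{1,(t/r^2)^n\}.
\end{equation}
For $t\leq r^2$, apply \eqref{OU} at radius $2r$. The excess over $E(2r,t)$ is the integral of $e^{t\Delta}1_{\B_a}$ over a shell of volume $O(r^{n+2})$ outside $\B_{2r}$. On that shell the integrand is at most $C|A|t^{-n/2}e^{-r^2/4t}$, and the claim follows. For $r^2\leq t\leq1$ the excess is at most $CtE(2r,t)\leq C|A|r^nt^{1-n/2}\leq C|A|r^2$, because $n\geq2$. For $t\geq1$, monotonicity in $t$ and \eqref{OU} give $F(\omega(2r)^n,t)\leq C|A|r^n\leq C|A|r^2$.

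Now let $\eta=8C_0r^2$, $V=\omega(2r)^n$ and $J^2=(1-\eta)I^2$. These are admissible by Proposition \ref{iso}. For fixed $T$, the function
\[
\psi(\omega\rho^n,t)=E(\rho,(1-\eta)t)+e(T)
\]
solves $\psi_t=J^2\psi_{vv}$. It dominates $F$ on the parabolic boundary by \eqref{edge}, since $E$ is nonincreasing and $e$ nondecreasing in $t$. Lemma \ref{comp}, evaluated at $\rho=r$ and $t=T$, gives \eqref{h2}. \qed

\section{\textbf{Proof of Theorem \ref{aubin}: the Gagliardo case}}

We write $[\,\cdot\,]=[\,\cdot\,]_{s,p}$. Replacing $u$ by $|u|$, we assume that $u\geq0$ is Lipschitz with compact support. Let $r(\ell)$ be the radius of $\{u>\ell\}$. For a small constant $\bar R\leq1$ put
\[
w(\ell)=\Big(1-\frac{r(\ell)^2}{\bar R^2}\Big)_+,\qquad\Phi(\ell)=\int_0^\ell w,\qquad v=\Phi(u^*).
\]
The function $w$ is nondecreasing. The function $v$ is radial, nonincreasing and supported in $\overline\B_{\bar R}$, and $v\leq u^*$. This change of levels absorbs the effect of curvature on the seminorm.

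\begin{lemma}\label{PS}
If $\bar R=\bar R(n,\Lambda,s,p)$ is small, then $[v]_{\R^n}\leq[u]_M$.
\end{lemma}

\begin{proof}
For $s=1$, run the usual coarea proof of the P\'olya--Szeg\H o inequality with Proposition \ref{iso}. It gives $\int_M|\nabla u|^p\geq\int_{\R^n}w(u^*)^p|\nabla u^*|^p$, as required.

Let $s<1$. For $A\subset A'$ of radii $a\leq r$ define
\[
\K(A,A')=\int_A\int_{M\setminus A'}k,\qquad\K_0(a,r)=\int_{\B_a}\int_{\R^n\setminus\B_r}\frac{dy\,dx}{|x-y|^{n+sp}}\geq c\,a^nr^{-sp}.
\]
We have $\int_A\int_{M\setminus A'}G=|A|-\int_A\int_{A'}G$. Integrating \eqref{h2} against $t^{-1-sp/2}dt$ therefore yields
\[
\K(A,A')\geq(1-Cr^2)^{sp/2}\K_0(a,r)-C|A|r^{2-sp}
\]
for $r\leq r_1$. After enlarging $C$ we obtain, for all $r$,
\begin{equation}\label{KK}
\K(A,A')\geq(1-Cr^2)_+\K_0(a,r).
\end{equation}
If $p=1$, then $[u]=2\int\K(\{u>\ell\},\{u>\ell\})\,d\ell$, and the lemma follows. If $p>1$, we use the layer cake formula as in \cite{AL}:
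\begin{equation}\label{cake}
[u]^p=2p(p-1)\iint_{0<\ell<\ell'}(\ell'-\ell)^{p-2}\,\K(\{u>\ell'\},\{u>\ell\})\,d\ell\,d\ell' .
\end{equation}
In the same way, integrating only where $w(\ell)>0$,
\[
[v]^p=2p(p-1)\iint_{0<\ell<\ell'}\big(\Phi(\ell')-\Phi(\ell)\big)^{p-2}w(\ell)w(\ell')\,\K_0(r(\ell'),r(\ell))\,d\ell\,d\ell' .
\]
Since $w(\ell)(\ell'-\ell)\leq\Phi(\ell')-\Phi(\ell)\leq\ell'-\ell$, the factor in front of $\K_0$ is at most $(\ell'-\ell)^{p-2}w(\ell)^{\min\{1,p-1\}}$. For small $\bar R$ we have $w(\ell)^{\min\{1,p-1\}}\leq(1-Cr(\ell)^2)_+$, and \eqref{KK} concludes the proof.
\end{proof}

The case $p=1$ of the theorem is now immediate. Put $\mu(\ell)=\omega r(\ell)^n$. The coarea formula and the Euclidean inequality for balls give $K[v]\geq\int w\mu^{1/q}\,d\ell$. Moreover $\|u\|_q\leq\int\mu^{1/q}\,d\ell$ and $(1-w)\mu^{1/q}\leq C\mu$. Hence $\|u\|_q\leq K[u]+C\|u\|_1$.

From now on $p>1$, $p'=p/(p-1)$ and $\beta=(n-sp)/(p-1)$. We must recover the part of the $L^q$ norm lost in passing from $u$ to $v$. The next lemma does this by means of the Euclidean deficit. The idea of testing the sharp inequality on a function raised by a constant is taken from Brezis and Lieb \cite{BL}.

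\begin{lemma}\label{def}
Let $v\geq0$ be radial and nonincreasing on $\R^n$, with $\|v\|_q=1$ and $D=K^p[v]^p-1<\infty$. Put $Y(R)=\int_{\B_R}v^{q-1}$. Then, for every $R>0$,
\begin{align}
Y(R)&\leq CR^{-sp}\int_{\B_R}v^{p-1}+CD^{1/p'}R^{(n-sp)/p},\label{d1}\\
v(R)^pR^{n-sp}&\leq CD+CY(\infty)^{p'}R^{-\beta}.\label{d2}
\end{align}
\end{lemma}

\begin{proof}
Let $a=v(R)$, $v_1=(v-a)_+$ and $v_2=\min\{v,a\}$. The increments of $v_1$ and $v_2$ have the same sign, so $[v_1]^p+[v_2]^p\leq[v]^p$. Also $\|v_i\|_q^p\geq\|v_i\|_q^q$, because $\|v_i\|_q\leq1$. Therefore
\[
c\,a^pR^{n-sp}\leq\|v_2\|_q^p\leq1+D-\|v_1\|_q^q\leq D+qaY(\infty),
\]
and Young's inequality gives \eqref{d2}.

For \eqref{d1} write $Y=Y(R)$, and let $b=\epsilon(YR^{sp-n})^{1/(p-1)}$ with $\epsilon\leq1$ a small constant. If $b<2a$, then $Y\leq Ca^{p-1}R^{n-sp}$ and we are done. Assume that $b\geq2a$. By H\"older's inequality $Y\leq CR^{n/q}$, so $bY=\epsilon Y^{p'}R^{-\beta}\leq C$.

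Take a standard cutoff $\phi$, equal to $1$ on $\B_{2R}$ and to $0$ outside $\B_{3R}$, and put $z=v_1+b\phi$. We use the inequality $|x+y|^p\leq|x|^p+C|x|^{p-1}|y|+C|y|^p$. The cross term vanishes unless one point lies in $\B_R$ and the other outside $\B_{2R}$; for $s=1$ it is absent. Thus
\[
[z]^p\leq[v_1]^p+CbR^{-sp}\int_{\B_R}v^{p-1}+Cb^pR^{n-sp}.
\]
Let $T=\int_{|x|>R}v^q$. Then $K^p[v_2]^p\geq T$, so $K^p[v_1]^p\leq1+D-T$. On the other hand,
\[
\|z\|_q^q\geq\int_{\B_R}(v+b-a)^q\geq1-T+\tfrac q2\,bY .
\]
Since $bY\leq C$ and $x\mapsto x^{p/q}$ is concave, this implies $\|z\|_q^p\geq1-T+cbY$, with $c$ independent of $\epsilon$. The sharp inequality for $z$ now reads
\[
cbY\leq D+CbR^{-sp}\int_{\B_R}v^{p-1}+C\epsilon^{p-1}bY .
\]
Fix $\epsilon$ so that the last term is absorbed. Then either $Y\leq CR^{-sp}\int_{\B_R}v^{p-1}$ or $Y^{p'}R^{-\beta}\leq CD$. This is \eqref{d1}.
\end{proof}

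We return to $v=\Phi(u^*)$. Put $N=\|u\|_p$ and $R_j=2^{-j-1}\bar R$ for $j\geq0$. By Chebyshev's inequality $u^*(R_0)\leq CN$, and so $\int_{|x|>R_0}(u^*)^q\leq CN^q$. Above the level $u^*(R_0)$ we have $w\geq\frac12$. Hence $u^*\leq2v+CN$ and $\|u\|_q\leq2\|v\|_q+CN$. If $\|v\|_q\leq N$, there is nothing to prove. Otherwise we normalize so that
\[
\|v\|_q=1,\qquad N\leq1\leq\|u\|_q,\qquad K^p[u]^p\geq K^p[v]^p=1+D .
\]

For levels $\ell$ between $u^*(R_j)$ and $u^*(R_{j+1})$ we have $1-w(\ell)\leq CR_j^2$. That interval of levels has length at most $2v(R_{j+1})$. Consequently
\[
u^*-v\leq CN+C\sum_{j\geq0}R_j^2\,v(R_{j+1})\,1_{\B_{R_j}} .
\]
On $\B_{R_0}$ we use $(u^*)^q-v^q\leq C(v^{q-1}+N^{q-1})(u^*-v)$, together with $\int_{\B_{R_0}}u^*\leq CN$. This gives
\begin{equation}\label{loss}
\|u\|_q^p\leq\|u\|_q^q\leq1+CN^p+CNY(\infty)+C\sum_{j\geq0}R_j^2\,v(R_{j+1})\,Y(R_j).
\end{equation}
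By \eqref{d1} with $R=\bar R$,
\begin{equation}\label{Y}
Y(\infty)\leq C\big(N^{p-1}+D^{1/p'}\big).
\end{equation}

To estimate the sum, set
\[
\tau=(sp-2)_+,\qquad W=\int_{\R^n}v^p|x|^{-\tau},\qquad x_j=R_j^{(n-\tau)/p}v(R_j).
\]
By monotonicity $\sum x_j^p\leq CW$, and $\int_{\B_{R_j}}v^{p-1}\leq C\sum_{i\geq j}R_i^nv(R_{i+1})^{p-1}$. Note also that $R_j^{2-sp}\leq R_j^{-\tau}$ and $sp-\tau\leq2$. With $\gamma=(n+\tau(p-1))/p>0$, inequality \eqref{d1} therefore bounds the sum in \eqref{loss} by
\[
C\sum_j\sum_{i\geq j}2^{-\gamma(i-j)}x_{j+1}x_{i+1}^{p-1}+CD^{1/p'}\sum_jR_j^{2/p'}x_{j+1}\leq CW+CD^{1/p'}W^{1/p}.
\]
Using \eqref{Y} and Young's inequality we arrive at
\begin{equation}\label{main}
\|u\|_q^p\leq1+\tfrac12D+C(N^p+W).
\end{equation}
It remains to bound $W$.

If $sp\leq2$, then $W\leq N^p$, and \eqref{main} gives \eqref{opt} with $\theta=p$.

If $sp>2$, we use $v\leq C|x|^{-n/q}$. It gives $W\leq\rho^{2-sp}N^p+C\rho^2$ for every $\rho>0$. Choosing $\rho=N^{1/s}$ we get $W\leq CN^\theta$, where $\theta=2/s<p$. Hence
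\[
\|u\|_q^\theta\leq(1+D+CN^\theta)^{\theta/p}\leq(1+D)^{\theta/p}+CN^\theta\leq K^\theta[u]^\theta+CN^\theta .
\]

Finally, suppose that $sp>2$ and $n<sp+2(p-1)$, that is, $\beta<2$. By \eqref{d2} and \eqref{Y}, for $\rho\leq1$,
\begin{align*}
W&\leq\rho^{2-sp}N^p+C\int_0^\rho\big(D+(N^p+D)R^{-\beta}\big)R\,dR\\
&\leq C\rho^{2-sp}N^p+C\rho^{2-\beta}D .
\end{align*}
For a small fixed $\rho$, inequality \eqref{main} becomes $\|u\|_q^p\leq1+D+CN^p$. This is \eqref{opt} with $\theta=p$. \qed

\section{\textbf{Proof of Theorem \ref{sphere}: the sphere}}

We first reverse \eqref{KK} for caps. Let $A\subset A'$ be concentric caps with geodesic radii $\alpha\leq\rho$, and with radii $a\leq r$ in the sense of volume. The quotient $r/\rho$ decreases with $\rho$ and is at most $1-cr^2$.

Let $F(\rho,t)$ be the integral of $e^{t\Delta_g}1_A$ over the cap of geodesic radius $\rho$. Since $F_\rho\geq0$ and $\cot\rho\leq1/\rho$,
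\[
F_t=F_{\rho\rho}-(n-1)\cot\rho\,F_\rho\geq\LL F .
\]
The inequality $F\geq(a/\alpha)^nE_\alpha$ holds at $t=0$, by the monotonicity of $r/\rho$. It also holds at $\rho=0$ and $\rho=\pi$. By the maximum principle it holds everywhere, and so $\K(A,A')\leq(a/\alpha)^n\K_0(\alpha,\rho)$.

By scaling, $\K_0(\alpha,\rho)=\alpha^n\rho^{-sp}f(\alpha/\rho)$. The function $f$ is nondecreasing, because $x\mapsto\int_{|y|>1}|x-y|^{-n-sp}dy$ is radial and subharmonic in $\B_1$. As $\alpha/\rho\leq a/r$, we conclude that
\begin{equation}\label{rev}
\K(A,A')\leq(r/\rho)^{sp}\K_0(a,r)\leq(1-cr^2)\K_0(a,r).
\end{equation}

Brasco, Mosconi and Squassina \cite{BMS} proved that the Euclidean inequality has a radial nonincreasing extremal $U\asymp(1+|x|)^{-\beta}$. Normalize it by $\|U\|_q=1$, and put
\[
U_\epsilon(x)=\epsilon^{-n/q}U(x/\epsilon)\asymp\epsilon^{\beta/p}(\epsilon+|x|)^{-\beta},\qquad z=(U_\epsilon-U_\epsilon(1))_+ .
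\]
Let $u$ be the zonal nonincreasing function on the sphere with $u^*=z$. By density, \eqref{opt} would extend to $u$. Since $\beta(q-1)>n$, we have $\int U^{q-1}<\infty$, and
\[
\|u\|_q^q\geq1-qU_\epsilon(1)\int U_\epsilon^{q-1}\geq1-C\epsilon^\beta,\qquad K[z]\leq1 .
\]
Next insert \eqref{rev} in \eqref{cake}. In the gain we use $\K_0(a,r)\geq ca^nr^{-sp}$, and keep only the levels with $2\ell<\ell'<3\ell$ and $\ell=\epsilon^{\beta/p}R^{-\beta}$, $C\epsilon\leq R\leq1/C$. For these levels $r(\ell)\asymp r(\ell')\asymp R$. As $n-sp-p\beta=-\beta$, we obtain
\[
K^p[u]^p\leq1-c\,\epsilon^\beta\int_{C\epsilon}^{1/C}R^{2-\beta}\frac{dR}R .
\]
Both hypotheses of the theorem imply $\beta\geq2$. So for fixed $\theta$ and small $\epsilon$,
\[
\|u\|_q^\theta-K^\theta[u]^\theta\geq\begin{cases}c\,\epsilon^2&\text{if }\beta>2,\\ c\,\epsilon^2\log(1/\epsilon)&\text{if }\beta=2.\end{cases}
\]
On the other hand $\|u\|_p^p\leq C\epsilon^{\min\{\beta,sp\}}$, with an extra factor $\log(1/\epsilon)$ if $\beta=sp$. Since $sp>2$, this is negligible in both cases, and \eqref{opt} fails for $\theta=p$. If $n>sp^2$, then $\beta>sp$ and $\|u\|_p\leq C\epsilon^s$. Hence \eqref{opt} fails for every $\theta>2/s$. \qed

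\begin{remark}[The geodesic distance kernel]
Let $M$ be closed and $0<s<1$. Denote by $[u]_d$ the seminorm with kernel $d(x,y)^{-n-sp}$, which is the one used in \cite{RS}. The heat parametrix employed in \cite{ACM} has leading amplitude $1+O(d^2)$, so it gives $k\leq d^{-n-sp}(1+Cd^2)$. If $sp<2$, it follows that $[u]^p\leq[u]_d^p+C\|u\|_p^p$. If $sp>2$, splitting the error at $d=\rho$ gives
\[
[u]^p\leq(1+C\rho^2)[u]_d^p+C\rho^{2-sp}\|u\|_p^p .
\]
The choice $\rho^s=\|u\|_p/[u]_d$ then yields $[u]^{2/s}\leq[u]_d^{2/s}+C\|u\|_p^{2/s}$. So on closed manifolds \eqref{opt} also holds for $[u]_d$, with $\theta=\min\{p,2/s\}$, whenever $sp\neq2$.
\end{remark}

\begin{remark}[The constants]
The usual concentration of test functions at a point shows that $K$ and $S$ cannot be lowered on any manifold. In particular, the norm of $(m-\Delta_g)^{-s/2}:L^p(M)\to L^q(M)$ is exactly $S$, with a single $m$ for all $1<p<n/s$. We make no claim about the smallest admissible $B$ or $m$, or about the existence of extremals.
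\end{remark}

\end{document}
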